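\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,text={16.8cm,22.4cm}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\allowdisplaybreaks
\newcommand{\ep}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\begin{flushright}
  Claude. Autonomous unpublished manuscript
\end{flushright}

\vspace{3ex}

\begin{center}
  \textbf{\Large Higgs Production at Next-to-Leading Power\\[1ex]
    beyond the Leading Logarithms}
\end{center}

\vspace{3ex}

\begin{abstract}
  We extend the threshold resummation of the total cross section for Higgs production in
  gluon fusion beyond the leading logarithms at next-to-leading power in $1-z$. The four
  highest towers of logarithms in the gluon-gluon channel and the three highest in the
  quark-gluon channel are obtained to all orders in $\alpha_s$. We derive the conjectured
  single-logarithmic form of the physical evolution kernel at this power, and find
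  $\xi_H^{(4)}=2152/3$ for a coefficient which had to be estimated in the approximate
  N$^4$LO cross section. The corresponding N$^3$LO terms are reproduced, and three new
  analytic coefficients are given at N$^4$LO.
\end{abstract}

\vspace{3ex}

Measuring the couplings of the Higgs boson is a central task of the LHC and its
high-luminosity upgrade. Most of these measurements rely on the gluon-fusion cross
section, whose perturbative series converges slowly. The value now recommended to the
experiments is based on the N$^3$LO result, because the next order is known only in an
approximation valid near the partonic threshold \cite{WG}. There $z=m_H^2/\hat s\to1$, or
equivalently the Mellin moment $N$ becomes large.

Ahrens, Becher, Neubert and Yang \cite{ABNY} combined the NLO \cite{NLO} and NNLO
\cite{NNLO} corrections with electroweak effects and an N$^3$LL resummation of threshold
and time-like logarithms. Since then the N$^3$LO corrections have been computed
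\cite{N3LO} and matched to the time-like resummation \cite{EMT}. The threshold resummation
has been extended to N$^4$LL \cite{DMV}, and its four-loop anomalous dimensions are now
known analytically \cite{fourloopNS}. This threshold resummation controls the leading
power (LP) in $1/N$ only.

The next-to-leading power (NLP) is not a small correction. At N$^3$LO and
$\sqrt s=14$~TeV the $1/N$ terms amount to about 11\% of the Born cross section, compared
with 18\% for the LP terms \cite{NTS}. We call the terms $\alpha_s^n\ln^{2n-k}N/N$ the
$k$-th tower. The first tower has been resummed in the $gg$ channel \cite{LLgg} and in the
$qg$ channel \cite{LLqg}, but a systematic extension has been missing \cite{status}. In
the $gg$ channel two more towers were predicted from the conjecture that the physical
evolution kernel is single-logarithmic \cite{PEK}, and from a related exponentiation
matched to fixed orders \cite{AMR}. The fourth tower involves an unknown number, estimated
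in \cite{DMV} as $\xi_H^{(4)}=670\pm300$. In the $qg$ channel we know of no all-order
result beyond the first tower.

We go further by combining two earlier ideas. Lustermans, Michel and Tackmann \cite{LMT}
showed that the NLP terms are contained in a beam function, and left their resummation
open. Vogt and collaborators \cite{Vogt,ASV} resummed large-$x$ logarithms in
deep-inelastic scattering (DIS) by demanding that poles cancel in $d=4-2\ep$ dimensions;
see also \cite{refact}. We show that the NLP terms, divided by the LP ones, depend on only
two scales. For two scales the condition of pole cancellation can be solved exactly.

We work in the heavy top limit and write
$\sigma=\sigma_0\,\tau\sum_{ij}(f_i\otimes f_j\otimes C_{ij})(\tau)$ with $\tau=m_H^2/s$.
The squared Wilson coefficient of the effective vertex is part of $\sigma_0$, and
$C_{gg}=\delta(1-z)$ at lowest order. Moments are taken with $z^{N-1}$, and
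\begin{equation}
  Q=m_H\,,\quad \bar N=Ne^{\gamma_E}\,,\quad L=\ln\bar N\,,\quad
  a=\frac{\alpha_s(\mu)}{4\pi}\,,\quad \frac{da}{d\ln\mu^2}=-a\,[\ep+b(a)]\,,
\end{equation}
where $b(a)=\beta_0a+\beta_1a^2+\dots$ and $\beta_0=\frac{11}{3}C_A-\frac23n_f$. Up to
terms of order $1/N^2$, the coefficient functions and splitting functions take the form
\begin{equation}\label{eq:defs}
  \begin{gathered}
    C_{gg}=C_{\rm LP}\Big(1+\frac{R}{N}\Big)\,,\qquad
    C_{gq}=C_{qg}=C_{\rm LP}\,\frac{X}{N}\,,\\
    P_{gg}=-A_g(a)L+B_g(a)+\frac{p(a,L)}{2N}\,,\qquad P_{gq}=\frac{\cP(a,L)}{N}\,,
  \end{gathered}
\end{equation}
while $P_{qq}=-A_q(a)L+B_q(a)+\cO(1/N)$ \cite{Korchemsky}. Our goal is to find $R$ and $X$.

The derivation rests on three standard ingredients. The first is $\overline{\rm MS}$ mass
factorization. The unsubtracted partonic cross sections are
$T_{ij}=C_{kl}Z_{ki}Z_{lj}$, where $C$ is regular at $\ep=0$, $dZ/d\ln\mu^2=PZ$, and $P$
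does not depend on $\ep$.

The second is the expansion by regions \cite{regions}, with the usual hard, collinear,
anti-collinear and soft regions. As in other work on NLP resummation, we take it to hold
to all orders. We apply it to the cross section differential in
$z_{a,b}=\sqrt z\,e^{\pm\hat y}$, where $\hat y$ is the partonic rapidity of the Higgs
boson. Since $z_az_b=z$, the double moments $T_{ij}(N_a,N_b)$ equal the inclusive moments
at $N_a=N_b=N$. Each expanded integrand is homogeneous under separate rescalings of the
two incoming momenta. Every term of the expansion is therefore a function of $\ep$, times
$N_a^{-m_a}N_b^{-m_b}$ with integers $m_{a,b}$, times one of the factors
\begin{equation}\label{eq:regions}
  a_0\,(Q^2)^{-\ep}\,,\qquad u=a_0\Big(\frac{Q^2}{\bar N_a}\Big)^{-\ep},\qquad
  a_0\Big(\frac{Q^2}{\bar N_b}\Big)^{-\ep},\qquad
  v=a_0\Big(\frac{Q^2}{\bar N_a\bar N_b}\Big)^{-\ep}
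\end{equation}
for each loop or real parton, where $a_0$ is the bare coupling. This structure, together
with pole cancellation, was used at N$^3$LO in \cite{DMP}.

The third is the generalized threshold factorization theorem \cite{LMT}. In unsubtracted
form it states that, for $N_a\to\infty$ at any fixed $N_b$,
\begin{equation}\label{eq:LMT}
  T_{ij}(N_a,N_b)=\delta_{ig}\,H(Q^2)\,I_{gj}(Q^2/\bar N_a,N_b)+\cO(1/N_a)\,,
\end{equation}
and likewise with the two beams interchanged. Here $H$ is the squared gluon form factor
and $I_{gj}$ is a partonic beam function.

Equation~\eqref{eq:LMT} and its mirror image imply $m_{a,b}\geq0$, and that the index of
an incoming quark is at least one. Channels without an initial gluon thus start at
$1/N^2$. The NLP terms are those with $(m_a,m_b)=(0,1)$ or $(1,0)$. In the $gg$ channel
these two are equal at $N_a=N_b$, and in the $gq$ channel only the first exists. Both the
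$(0,1)$ and the $(0,0)$ terms are given by \eqref{eq:LMT}, so $H$ cancels in their ratio.
By dimensional analysis the $n$-th order of $I_{gj}$ is proportional to
$(Q^2/\bar N_a)^{-n\ep}$, so it contains only the factors $u$ and $v$. Finally, all real
partons are soft at threshold. A term without a factor $v$ is therefore purely virtual and
has no $1/N$ part. Setting $N_a=N_b=N$, we conclude that
\begin{equation}\label{eq:twoscale}
  T_{gg}=T_{\rm LP}\Big(1+\frac{\rho_g}{N}\Big)\,,\qquad
  T_{gq}=T_{\rm LP}\,\frac{\rho_q}{N}\,,\qquad
  \rho_{g,q}=\sum_{i\geq0,\;j\geq1}\rho^{\,ij}_{g,q}(\ep)\,u^iv^j\,.
\end{equation}
We call a series of this form, with coefficients that are $N$-independent Laurent series
in $\ep$, a two-scale series. The scales are $\mu_c^2=Q^2/\bar N$ and
$\mu_s^2=Q^2/\bar N^2$. Let $a_c=a(\mu_c)$ and $a_s=a(\mu_s)$ be the $d$-dimensional
running couplings, and define
\begin{equation}\label{eq:eta}
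  \eta=\int_{\mu_s^2}^{\mu_c^2}\frac{d\mu'^2}{\mu'^2}\,a(\mu')
  =\int_{a_c}^{a_s}\frac{da'}{\ep+b(a')}\,.
\end{equation}

Our results follow from one lemma. \emph{If a two-scale series $Y$ is finite for
$\ep\to0$, at each order in $a$ and for all $L$, then}
\begin{equation}\label{eq:lemma}
  Y=a_s\,F(a_s,\eta;\ep)\,,
\end{equation}
\emph{where $F$ is a formal power series in its three arguments with constant
coefficients.} To prove it, note that $a_s=v\,[1+\cO(v)]$, and that $\eta$ is a power
series in $u$ and $v$ with linear term $(v-u)/\ep$. The change of variables
$(u,v)\to(a_s,\eta)$ is thus invertible, and a series is divisible by $v$ exactly when it
is divisible by $a_s$. Hence $Y=a_s\sum y_{ij}(\ep)\,a_s^i\eta^j$ with Laurent series
$y_{ij}$. Running the coupling between two scales produces no poles, so we may choose
$\mu=\mu_s$. Then $a_s=a$, and $\eta=a\,(1-e^{-\ep L})/\ep+\cO(a^2)$ is regular at $\ep=0$
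to all orders. Suppose that some $y_{ij}$ is singular. Let $n$ be the smallest value of
$i+j$ for which this happens, and let $\ep^{-m}$ be the highest pole among the
$y_{n-j,j}$, with coefficients $\hat y_j$. Terms of lower degree are regular, so the
coefficient of $a^{n+1}\ep^{-m}$ in $Y$ is $\sum_j\hat y_jL^j$. This polynomial is not
zero, which contradicts the finiteness of $Y$ and completes the proof.

We apply the lemma first to the $gg$ channel. Mixing with quarks requires two off-diagonal
factors and starts at $1/N^2$, so $T_{gg}=C_{gg}Z_{gg}^2$. It follows that $\rho_g-R$ is
independent of $Q$. Let $D=\partial/\partial\ln Q^2$ at fixed $\mu$, $a$ and $N$. It
multiplies $u^iv^j$ by $-(i+j)\ep$ and so preserves two-scale series. Thus $DR=D\rho_g$ is
a finite two-scale series, and
\begin{equation}\label{eq:gg}
  \kappa\equiv DR=p(a,L)-a\,[\ep+b(a)]\,\partial_aR=a_s\,F(a_s,\eta;\ep)\,.
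\end{equation}
The middle expression follows from $d\rho_g/d\mu=0$, with $\partial_a$ taken at fixed
$Q/\mu$. At $\ep=0$ it is the $1/N$ coefficient of the physical kernel
$2P_{gg}-a\,b(a)\,\partial_a\ln C_{gg}$. The right-hand side contains at most $L^{n-1}$ at
order $a^n$. This is the single-logarithmic behavior conjectured in \cite{PEK}, at the
power $1/N$.

To fix $F$ we evaluate \eqref{eq:gg} at the critical point $\ep=-b(a)$, a device known
from the study of anomalous dimensions \cite{BK,BM}. The substitution is allowed because
$R$ and $F$ are power series in $\ep$. The coupling then does not run, and we obtain the
exact relation
\begin{equation}\label{eq:crit}
  a\,F\big(a,aL;-b(a)\big)=p(a,L)\,.
\end{equation}
Hence $p$ too contains at most $L^{n-1}$ at order $a^n$, and its terms $a^nL^{n-1}$
determine $F(0,\eta;0)$. Solving \eqref{eq:gg} at $\ep=0$ for $\partial_aR$ then shows that
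\emph{$R$ contains at most $L^n$ at order $a^n$.}

For $x\to1$ the only logarithm at order $(1-x)^0$ in $P_{gg}(x)$ is $A_g^2\ln(1-x)$. This
follows to all orders from reciprocity \cite{DMS,BK}, and it has been verified by direct
calculation through four loops \cite{VMV,fourloopS}. In moment space it gives
$p=-4C_Aa-32C_A^2a^2L$, up to terms $a^nL^k$ with $k\leq n-2$. Therefore
\begin{equation}
  F(0,\eta;0)=-4C_A-32C_A^2\,\eta\,.
\end{equation}
Now set $\ep=0$, $\mu=Q$ and $\lambda=\beta_0aL$. One-loop running suffices for the
highest power of $L$ at each order, and gives
\begin{equation}\label{eq:kernel}
  \kappa=-\frac{a}{1-2\lambda}\left[4C_A+\frac{32C_A^2}{\beta_0}
    \ln\frac{1-\lambda}{1-2\lambda}\right]+\cO(a^2\lambda^k)\,.
\end{equation}
Integrating $\beta_0a\lambda\,dR/d\lambda=p-\kappa$, we arrive at
\begin{equation}\label{eq:R}
  R=-\frac{4C_A}{\beta_0}\ln(1-2\lambda)-\frac{32C_A^2}{\beta_0^2}
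  \left[{\rm Li}_2\Big(\frac{-\lambda}{1-2\lambda}\Big)+\lambda\right]+\cO(a\lambda^k)\,.
\end{equation}
In the notation of \cite{DMV}, the coefficient of $a^{n+1}L^n$ in $\kappa$ is
$-2^{n+2}\beta_0^nC_A-\xi_H^{(n)}\beta_0^{n-1}C_A^2$. Expanding \eqref{eq:kernel} yields
\begin{equation}\label{eq:xi}
  \xi_H^{(n)}=2^{n+5}\sum_{k=1}^n\frac{1-2^{-k}}{k}
  =32\,,\;\;112\,,\;\;\frac{896}{3}\,,\;\;\frac{2152}{3}\,,\;\;\frac{24496}{15}\,,\;\dots
\end{equation}
No coefficient function has been used to get these numbers. The second and third agree
with the values extracted from the NNLO and N$^3$LO calculations \cite{PEK,NTS}, and the
following ones are new. The same argument applies to Drell--Yan production, with
$C_A\to C_F$.

A term $a^mL^k$ of $R$ first contributes to tower $2m-k$ of $C_{gg}$. Since $k\leq m$, the
first four towers involve only the terms with $m\leq3$, which are known
\cite{NLO,NNLO,NTS}, and the term
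$\big(16C_A\beta_0^3+\frac{538}{3}C_A^2\beta_0^2\big)a^4L^4$ from \eqref{eq:R}. These
towers are therefore fixed to all orders. They do not depend on reciprocity beyond the
computed four loops, because a term $a^5L^4$ in $p$ would cancel in $p-\kappa$ at that
order.

We now turn to the $qg$ channel, where double logarithms survive in the ratio to the LP
term. Mass factorization gives
\begin{equation}\label{eq:rhoq}
  \rho_q=\frac{NZ_{gq}}{Z_{gg}}+U X\,,\qquad U=\frac{Z_{qq}}{Z_{gg}}\,,\qquad
  \frac{d\ln U}{d\ln\mu^2}=\gamma\equiv A_\Delta(a)\,L+B_\Delta(a)\,,
\end{equation}
with $A_\Delta=A_g-A_q$ and $B_\Delta=B_q-B_g$. We introduce the finite Sudakov factor
\begin{equation}\label{eq:E}
  E=\exp\left[\int_{\mu_s^2}^{\mu_c^2}\frac{d\mu_1^2}{\mu_1^2}
    \int_{\mu^2}^{\mu_1^2}\frac{d\mu_2^2}{\mu_2^2}\,A_\Delta\big(a(\mu_2)\big)
    +\int_{\mu^2}^{\mu_s^2}\frac{d\mu_1^2}{\mu_1^2}\,B_\Delta\big(a(\mu_1)\big)\right].
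\end{equation}
For a series $f(a)=\cO(a)$, let $\{f\}_\mu=-\int_{\mu^2}^\infty f\,d\mu'^2/\mu'^2$. This is
again a power series in $a(\mu)$, with poles in $\ep$. Since
$\ln U=L\{A_\Delta\}_\mu+\{B_\Delta\}_\mu$ and $L=\ln(\mu_c^2/\mu_s^2)$, the product $W=EU$
obeys
\begin{equation}\label{eq:W}
  \ln W=\{\{A_\Delta\}\}_{\mu_c}-\{\{A_\Delta\}\}_{\mu_s}+\{B_\Delta\}_{\mu_s}\,.
\end{equation}
Thus $W$ is a power series in $u$ and $v$ with constant term one. By \eqref{eq:rhoq} we
have $D\rho_q/W=DX/E$. The left side is a two-scale series and the right side is finite,
so the lemma gives $DX=a_sE\,G(a_s,\eta;\ep)$ with a power series $G$. Combined with
$d\rho_q/d\mu=0$, this becomes
\begin{equation}\label{eq:qg}
  \big[\gamma-a\,(\ep+b(a))\,\partial_a\big]X=J-\cP\,,\qquad
  J=a_s\,E\,G(a_s,\eta;\ep)\,.
\end{equation}
This equation holds at any logarithmic accuracy, and all double logarithms of $J$ are
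contained in $E$.

The towers are the successive orders in $1/L$ at fixed $aL^2$ and $\ep L$. A monomial
$a_s^i\eta^j\ep^l$ of $G$ first enters tower $1+2i+j+l$, so each tower requires finitely
many constants. From here on we keep three towers in all expressions. Then $\beta_1$ drops
out, $A_\Delta=\Delta\,a\,(1+Ka)$ and $B_\Delta=Ba$, where
\begin{equation}
  \Delta=4(C_A-C_F)\,,\qquad B=3C_F-\beta_0\,,\qquad
  K=\big(\tfrac43-2\zeta_2\big)C_A+\tfrac53\beta_0\,.
\end{equation}
We expand $X=2C_F\sum_na^nX_n$, and similarly $\cP$ and $J$. Our input consists of the LP
resummation at $\mu=Q$,
\begin{equation}\label{eq:LP}
  \ln C_{\rm LP}=C_A\Big[a\,(8L^2+16\zeta_2)+a^2\big(\tfrac{16}{3}\beta_0L^3+8KL^2\big)
  +\tfrac{16}{3}a^3\beta_0^2L^4\Big]\,,
\end{equation}
the splitting function through three loops \cite{VMV}, and the coefficient function at
$\mu=Q$ through NNLO \cite{NLO,NNLO}. In our notation $\cP_1=1$, $X_1=1-2L$, and
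\begin{align}
  \cP_2&=\tfrac12\Delta L^2+(2B-\Delta)L+\tfrac76\Delta-\tfrac{22}{9}B
         +\tfrac{26}{9}\beta_0-2\zeta_2C_F\,,\nonumber\\
  \cP_3&=\tfrac1{24}\Delta^2L^4+\tfrac1{12}\Delta(5B-3\Delta)L^3
         +\Big[\tfrac32B^2+\Delta\big(\tfrac5{36}B+\tfrac{49}{18}\beta_0+\tfrac16\Delta
         -2\zeta_2C_F\big)\Big]L^2\,,\label{eq:input}\\
  X_2&=\tfrac{13}{12}\Delta L^3+\big(\tfrac14\Delta-\tfrac32B-2\beta_0\big)L^2
       +\Big[2B-4\beta_0-\tfrac74\Delta+\zeta_2\big(4C_F+\tfrac14\Delta\big)\Big]L\,.\nonumber
\end{align}

We also need the higher orders of $\cP$. Its three highest towers were resummed in
\cite{Vogt,ASV} using DIS. For completeness we recover them from \eqref{eq:qg}. Choose
$\mu=\mu_s$ and substitute $a=\ep\,(e^{\beta_0\omega}-1)/\beta_0$. The equation becomes
$\partial_\omega(UX)=U\cP/a-WG$. At each order in $\ep$ and in each tower, $UX$ is
$e^{-\Delta L\omega}$ times a polynomial that vanishes at $\omega=0$. Hence
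\begin{equation}\label{eq:sumrule}
  \int_0^\infty d\omega\;U\,\frac{\cP}{a}=\int_0^\infty d\omega\;W\,G\,.
\end{equation}
With $y=1-e^{-\ep L}$, equations \eqref{eq:eta}, \eqref{eq:rhoq} and \eqref{eq:W} give
\begin{equation}
  \begin{gathered}
    \eta=y\omega+\tfrac12\beta_0\,y(1-y)\,\omega^2\,,\qquad
    \ln U=-(\Delta L+B)\,\omega-\tfrac12\Delta KL\,\ep\,\omega^2\,,\\
    \ln W=-\frac{\Delta}{\ep}\Big[y\omega-\tfrac14\beta_0y^2\omega^2
    +\tfrac1{36}\beta_0^2y^2(4y-3)\,\omega^3\Big]-B\omega
    -\tfrac14\Delta Ky(2-y)\,\omega^2\,.
  \end{gathered}
\end{equation}
On the right of \eqref{eq:sumrule} we rescale $\omega$ by $\theta=\ep/(\Delta y)$. Each
remaining factor of $y$ then occurs in the combination $y\theta=\ep/\Delta$, so that
\begin{equation}\label{eq:gen}
  \sum_{n\geq1}\frac{(n-1)!\,\ep^{n-1}\,\cP_n}{\prod_{j=0}^{n-1}(\Delta L+B-j\beta_0)}
  \left[1-\frac{n(n+1)K\ep}{2\Delta L}\right]
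  =\theta\,\big[1+t_1\theta+t_2\ep+t_3\theta^2+t_4\theta\ep+t_5\ep^2\big]
\end{equation}
with constants $t_i$. The orders $\ep^0$, $\ep^1$ and $\ep^2$ involve only $\cP_{1,2,3}$,
and give
\begin{align}
  t_1&=-B\,,\qquad t_3=B^2\,,\qquad \Delta\,t_2=2B+\tfrac12\beta_0-\Delta\,,\nonumber\\
  \Delta\,t_4&=-4B^2+\tfrac12B\beta_0+\tfrac12\beta_0^2
     +\Delta\big(\tfrac56\Delta-\tfrac89B-\tfrac29\beta_0+\tfrac12\zeta_2\Delta\big)\,,\\
  \Delta^2t_5&=4B^2+B\beta_0+\tfrac1{12}\beta_0^2
     +\Delta\big(2B+\beta_0-\Delta-\zeta_2C_F+\tfrac14\zeta_2\Delta\big)\,.\nonumber
\end{align}
The order $\ep^{n-1}$ of \eqref{eq:gen} now determines $\cP_n$ for every $n$. In
particular,
\begin{align}
  \cP_4&=\tfrac1{144}\Delta^2(2B+\beta_0-2\Delta)L^5\nonumber\\
  &\quad+\Delta\Big[\tfrac{25}{144}B^2+\tfrac1{16}B\beta_0+\Delta\big(\tfrac7{81}B
    +\tfrac{53}{162}\beta_0+\tfrac1{432}\Delta-\tfrac14\zeta_2C_F
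    +\tfrac1{72}\zeta_2\Delta\big)\Big]L^4\,,\nonumber\\
  \cP_5&=-\tfrac1{17280}\Delta^4L^8+\tfrac1{8640}\Delta^3(5\beta_0-4B)L^7\\
  &\quad+\Delta^2\Big[\tfrac1{540}B^2+\tfrac1{108}B\beta_0+\tfrac1{288}\Delta
    \big(\tfrac{10}{9}B+\tfrac79\beta_0-\tfrac16\Delta-\zeta_2C_F
    +\tfrac34\zeta_2\Delta\big)\Big]L^6\,.\nonumber
\end{align}
The four-loop terms were first predicted in \cite{SMVV} and have been confirmed in
\cite{fourloopS}.

With $\cP$ known, \eqref{eq:qg} can be solved at $\ep=0$ and $\mu=Q$. Its lowest order
gives $G(0,0;0)=2C_F$, so to our accuracy $G=2C_F\exp(c_1\eta+c_2\eta^2+c_3a_s)$.
Performing the integrals in \eqref{eq:eta} and \eqref{eq:E}, we find
\begin{align}\label{eq:J}
  \ln\frac{J}{2C_Fa}&=a\Big[-\tfrac32\Delta L^2+(2\beta_0-2B+c_1)L+c_3\Big]
  -\tfrac54a^3\beta_0^2\Delta L^4\nonumber\\
  &\quad+a^2\Big[-\tfrac76\beta_0\Delta L^3+\big(2\beta_0^2-2\beta_0B+\tfrac32\beta_0c_1
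  +c_2-\tfrac32\Delta K\big)L^2\Big]\,.
\end{align}
The order $a^{n+1}$ of \eqref{eq:qg} reads
\begin{equation}\label{eq:rec}
  (\Delta L+B-n\beta_0)\,X_n+\Delta KL\,X_{n-1}=J_{n+1}-\cP_{n+1}\,,\qquad X_0=0\,.
\end{equation}
For $n=1$ and $n=2$, the input \eqref{eq:input} provides six conditions on the three
constants. All six are satisfied by
\begin{equation}\label{eq:c}
  c_1=2B\,,\qquad c_2=\tfrac12\zeta_2\Delta^2\,,\qquad
  c_3=\tfrac76\Delta-\tfrac{13}{9}B+\tfrac{17}{9}\beta_0-2\zeta_2C_F\,.
\end{equation}
The operator $\mathcal D=\gamma^{-1}\beta_0a^2\partial_a$ is suppressed by one power of
$L$. The three highest towers are therefore given to all orders by
\begin{equation}\label{eq:Cqg}
  C_{qg}=\frac{C_{\rm LP}}{N}\,\big(1+\mathcal D+\mathcal D^2\big)\,\frac{J-\cP}{\gamma}\,,
\end{equation}
with $J$ from \eqref{eq:J} and \eqref{eq:c}, and $\cP$ from \eqref{eq:gen}. At leading
logarithmic accuracy this reduces to the result of \cite{LLqg}. The next two orders follow
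most easily from \eqref{eq:rec}:
\begin{align}
  X_3&=-\tfrac9{16}\Delta^2L^5
       +\Delta\big(\tfrac{79}{144}B+\tfrac{83}{36}\beta_0+\tfrac1{72}\Delta\big)L^4
       -\Big[\tfrac{13}{18}B^2+\tfrac{20}{9}B\beta_0+\tfrac83\beta_0^2\nonumber\\
     &\qquad+\Delta\big(\tfrac{391}{324}B-\tfrac{697}{162}\beta_0-\tfrac{367}{216}\Delta
       +\tfrac{13}{3}\zeta_2C_F+\tfrac{97}{72}\zeta_2\Delta\big)\Big]L^3\,,\label{eq:X3}\\
  X_4&=\tfrac{1823}{8640}\Delta^3L^7
       -\Delta^2\big(\tfrac{1819}{8640}B+\tfrac{4591}{2880}\beta_0\big)L^6
       +\Delta\Big[\tfrac{601}{2880}B^2+\tfrac{1793}{960}B\beta_0
       +\tfrac{1003}{240}\beta_0^2\nonumber\\
     &\qquad+\Delta\big(\tfrac{25}{81}B-\tfrac{8917}{2592}\beta_0-\tfrac{1781}{1728}\Delta
       +\tfrac{973}{288}\zeta_2C_F+\tfrac{431}{384}\zeta_2\Delta\big)\Big]L^5\,.\label{eq:X4}
\end{align}

To return to $z$ space we multiply by $C_{\rm LP}/N$ and use the fact that the moments of
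$\ln^k(1-z)$ are $(-1)^k\big[L^k+\binom k2\zeta_2L^{k-2}+\dots\big]/N$. No N$^3$LO
coefficient function has entered \eqref{eq:X3}, so this order tests the method. For three
colors and $n_f=5$, the coefficient of $(\alpha_s/\pi)^3$ in $C_{qg}(z)$ comes out as
\begin{equation}
  \frac{1283}{72}\ln^5(1-z)-\frac{5215}{2592}\ln^4(1-z)-114.569\,\ln^3(1-z)+\dots\,,
\end{equation}
in agreement with Eq.~(3.2) of \cite{NTS}. For general $N_c$ and $n_f$ the three
coefficients agree exactly with Eq.~(2.13) of that paper.

Our main results are the all-order formulas \eqref{eq:R} and \eqref{eq:Cqg}. Their
consequences at N$^4$LO are collected in Table~\ref{tbl:n4lo}. For three colors,
\eqref{eq:X4} gives the coefficient of $(\alpha_s/\pi)^4$ in $C_{qg}(z)$ as
\begin{align}
  &\frac{2234737}{69984}\ln^7(1-z)
  +\left(-\frac{2410841}{46656}+\frac{280337}{69984}\,n_f\right)\ln^6(1-z)\nonumber\\
  &+\left(\frac{71252657}{186624}-\frac{2694947}{5184}\,\zeta_2
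  -\frac{1697087}{69984}\,n_f+\frac{11059}{46656}\,n_f^2\right)\ln^5(1-z)+\dots
\end{align}
In the $gg$ channel the transformation to $z$ space was carried out in Eq.~(15) of
\cite{DMV}, assuming a single-logarithmic kernel and leaving $\xi_H^{(4)}$ open. With
\eqref{eq:gg} and \eqref{eq:xi}, the coefficient of $a^4\ln^4(1-z)$ in $C_{gg}(z)$ is
\begin{align}
  &\left(\frac{80384}{9}-81520\,\zeta_2-\frac{313600}{3}\,\zeta_3\right)C_A^4
  +\left(\frac{104128}{9}-\frac{47408}{3}\,\zeta_2\right)C_A^3\beta_0\nonumber\\
  &+\frac{6106}{3}\,C_A^2\beta_0^2+32\,C_A\beta_0^3+\frac{640}{3}\,C_A^2\beta_1\,.
\end{align}

\begin{table}[t!]
  \centering
  \begin{tabular}{|c|c|c|l|}
    \hline
    Channel & $k$ & Coefficient & Previous status \\ \hline
    $gg$ & 7 & $-432$     & derived \cite{LLgg} \\ \hline
    $gg$ & 6 & $3045$     & from the kernel conjecture \cite{PEK} \\ \hline
    $gg$ & 5 & $5042.22$  & from the kernel conjecture \cite{PEK,DMV} \\ \hline
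    $gg$ & 4 & $-86359.3$ & $-86384\pm155$ from the estimate in \cite{DMV} \\ \hline
    $qg$ & 7 & $31.9321$  & derived \cite{LLqg} \\ \hline
    $qg$ & 6 & $-31.6440$ & unknown \\ \hline
    $qg$ & 5 & $-588.658$ & unknown \\ \hline
  \end{tabular}
  \caption{\label{tbl:n4lo} Coefficients of $(\alpha_s/\pi)^4\ln^k(1-z)$ in $C_{ij}(z)$
    for $z\to1$, with three colors, $n_f=5$ and $\mu=m_H$.}
\end{table}

The most complete N$^4$LO prediction so far is that of \cite{DMV}, which builds on
\cite{PEK}. Our results go beyond it in three respects:
\begin{itemize}
\item The single-logarithmic form of the kernel at order $1/N$ is derived from
  factorization instead of being extrapolated from low orders.
\item The leading logarithms of the kernel are summed in closed form. This removes the
  free parameter $\xi_H^{(4)}$ and fixes a fourth $gg$ tower to all orders.
\item The $qg$ channel, the only other one at this power, is included. It is resummed
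  through two more towers than in \cite{LLqg}.
\end{itemize}
The improvement is in the logarithmic accuracy of the partonic cross section. We have not
convoluted our results with parton distributions, and we quote no new hadronic cross
section or uncertainty. The exact $\xi_H^{(4)}$ lies well inside the range assumed in
\cite{DMV}, and experience at N$^3$LO shows that the lower logarithms are numerically
important at the LHC \cite{NTS}. Equations \eqref{eq:gg} and \eqref{eq:qg} hold for those
logarithms as well, and reduce each further tower to a finite number of constants. For the
fourth $qg$ tower the required input is already contained in \cite{NTS,VMV,fourloopS},
although we have not evaluated it here.

\end{document}
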